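\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\bL}{\mathbb L}
\newcommand{\bA}{\mathbb A}
\newcommand{\bP}{\mathbb P}
\newcommand{\bF}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cM}{\mathcal M}
\newcommand{\oM}{\overline{\mathcal M}{}}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\od}{\odot}
\newcommand{\ot}{\otimes}
\newcommand{\Up}{\Upsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\NS}{NS}
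\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
\begin{document}
\title{On Gopakumar--Vafa formulae for motivic vanishing cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bussi, Joyce and Meinhardt attach to an oriented moduli scheme $X$ on a
Calabi--Yau 3-fold a motive $MF_X$, lying in a quotient
$\oM^{\hat\mu}_X$ of the monodromic Grothendieck ring. For integral
curves, refined curve counting suggests that the generating series of
stable pairs should have denominator
$(1-\bL^{1/2}q)(1-\bL^{-1/2}q)$, and that the invariants of
1-dimensional sheaves should not depend on the Euler characteristic. We
show that both statements are false for these motives. There are three
results:
\smallskip

\noindent{\bf(a)} The class of a variety in the Grothendieck group of
Chow motives with $\Z[\frac12]$ coefficients extends to an additive map
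on $\oM^{\hat\mu}$.
\smallskip

\noindent{\bf(b)} On every simply-connected projective Calabi--Yau
3-fold, and for all orientations, both statements fail in their local
form, over the space of curves. For each odd prime $\ell$ there is a
curve class with extra poles at all $\ell^{\rm th}$ roots of unity.
\smallskip

\noindent{\bf(c)} On products of suitable K3 surfaces with an elliptic
curve, both statements fail even for the absolute motives, after pushing
forward to a point.
\smallskip

The counterexamples are invisible to Hodge polynomials, and do not
affect the conjectures in their cohomological form.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{s1}

Bussi, Joyce and Meinhardt \cite{BJM} glue the motivic vanishing cycles
of an oriented d-critical locus $X$ into a single element
$MF_X\in\oM^{\hat\mu}_X$. Their aim is to give foundations for the
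motivic Donaldson--Thomas theory of Kontsevich and Soibelman \cite{KS}.
This paper asks whether the resulting invariants obey the structure
formulae expected of curve counts on a Calabi--Yau 3-fold $Y$.

We consider two such formulae, for integral curves. Pandharipande and
Thomas \cite{PT} proved that in an irreducible class the numerical series
of stable pairs becomes a Laurent polynomial on multiplying by $(1+q)^2$.
Its coefficients determine the Gopakumar--Vafa invariants. In the refined
theory of Choi, Katz and Klemm \cite{CKK} and Katz, Klemm and
Pandharipande \cite{KKP}, the factor $(1+q)^2$ is replaced, in our sign
convention, by $(1-\bL^{1/2}q)(1-\bL^{-1/2}q)$. The second formula is
{\it $\chi$-independence}: the invariants of 1-dimensional sheaves $\cF$
should be the same for all values of $\chi(\cF)$. Toda \cite{To}
conjectured this for the invariants of Maulik and Toda \cite{MT}. Each
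formula has a local version, over a parameter space of curves, and a
global version.

Our first result, Theorem \ref{thmA}, supplies a way to tell elements of
$\oM^{\hat\mu}$ apart. This ring is defined by dividing by an ideal for
the convolution product, and \cite[\S 2.5]{BJM} raises the question of
how much survives. It is observed there, following \cite{KS}, that
$\Q$-linear theories of motives respect the ideal. We show that it is
enough to invert $2$, if one asks only for an additive invariant. So the
odd-primary information in integral motives survives.

Our second result, Theorem \ref{thmB}, says that the local versions of
both formulae fail on every simply-connected projective $Y$, whatever
orientations are used. The curves involved are smooth complete
intersections. Our third result, Theorem \ref{thmC}, says that the global
versions fail on $S\times E$, for suitable K3 surfaces $S$ and any
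elliptic curve $E$. In genus one it also gives a denominator which does
work.

The source of the extra poles is known. Litt \cite{Li} showed that the
Kapranov zeta function of a curve without rational points is rational,
with a denominator depending on the degrees of its divisors. The proof of
Theorem \ref{thmC}(c) is his argument in a family. Separating classes in
the localized Grothendieck ring by integral Hodge structures is due to
Efimov \cite{Ef}, and was applied to hyperk\"ahler manifolds by Meinsma
\cite{Me}. What we add is that these obstructions pass to the ring of
\cite{BJM}, that they occur for curve counts on Calabi--Yau 3-folds, and
that in the local setting no orientation removes them.

These results fall short of a structure theory for motivic curve counts,
and are narrower in scope than \cite{BJM}. They are mainly negative. They
do not treat the prime $2$, and we have no global counterexample with $Y$
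simply-connected. They show that a general Gopakumar--Vafa formula needs
a coarser ring than $\oM^{\hat\mu}$, but they do not identify that ring.

Section \ref{s2} recalls the definitions, and \S\ref{s3}--\S\ref{s5}
contain the three theorems and their proofs.
\medskip

\noindent{\bf Conventions.} Schemes are of finite type over $\C$ unless
another base field is named. We always write $\ell$ for an odd prime.

\section{Background material}
\label{s2}

\subsection{Rings of motives and virtual motives}
\label{s21}

We follow \cite[\S 2]{BJM}.

\begin{dfn}
For a scheme $B$, let $\cM^{\hat\mu}_B$ be the Grothendieck group of
$B$-schemes with a good action of $\hat\mu=\varprojlim\mu_n$, with
$\bL=[\bA^1\times B]$ inverted. If the actions on $T,A$ factor through
$\mu_n$, their convolution is
\begin{equation}
[T]\od[A]=(\bL-1)\bigl[(T\times_BA)/\mu_n\bigr]
-\bigl[(J_n\times T\times_BA)/(\mu_n\times\mu_n)\bigr].
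\label{conv}
\end{equation}
Here $J_n=\{t^n+u^n=1,\ tu\ne0\}\subset\bA^2$. One copy of $\mu_n$ acts
on $t$ and $T$, and the other on $u$ and $A$. The $\hat\mu$-action is
trivial on the first term of \eqref{conv}, and scales $(t,u)$ in the
second. The product $\od$ makes $\cM^{\hat\mu}_B$ a commutative ring. It
agrees with the fibre product when one factor has trivial action, and
$\bL^{1/2}=1-[B\times\mu_2]$ is a square root of $\bL$.

A principal $\Z_2$-bundle $P\to X$, with its deck transformation, gives
$\Up(P)=\bL^{-1/2}\od(1-[P])\in\cM^{\hat\mu}_X$. This is $1$ when $P$ is
trivial. Let $I_B$ be the $\od$-ideal generated by all
\begin{equation}
\phi_*\bigl(\Up(P\ot Q)-\Up(P)\od\Up(Q)\bigr),
\label{rel}
\end{equation}
for morphisms $\phi:X\to B$ and principal $\Z_2$-bundles $P,Q\to X$. Set
$\oM^{\hat\mu}_B=\cM^{\hat\mu}_B/I_B$.
\end{dfn}

All our moduli schemes will be smooth, so we need only a special case of
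the main theorem of \cite{BJM}.

\begin{thm}[{\cite[Ex.~5.6, Th.~5.10]{BJM}}]
A smooth scheme $X$ has a unique d-critical structure. For any
orientation of it there is a principal\/ $\Z_2$-bundle $Q\to X$ with
$MF_X=\bL^{-\dim X/2}\od\Up(Q)$. There is a natural orientation, for
which $Q$ is trivial.
\label{smooth}
\end{thm}

\subsection{Chow motives with 2 inverted}
\label{s22}

Let $F$ be a field containing $\C$, and $\cK_F$ the Grothendieck ring of
the additive category of Chow motives over $F$ with $\Z[\frac12]$
coefficients. Voevodsky \cite[\S 4]{Vo} assigns to each $F$-variety $V$ a
motive with compact support $M^c(V)$ in
${\rm DM}_{\rm gm}(F,\Z[\frac12])$. It is covariant for proper maps and
contravariant for \'etale maps, has localization triangles and a
K\"unneth formula, and is the Chow motive of $V$ when $V$ is smooth and
projective. By Bondarko \cite{Bo}, the Grothendieck ring of
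${\rm DM}_{\rm gm}(F,\Z[\frac12])$ is $\cK_F$. We write
$h(V)=[M^c(V)]\in\cK_F$, the Euler characteristic of Gillet and Soul\'e
\cite{GS}, and again $\bL=h(\bA^1)$.

Suppose $G=\mu_2^r$ acts on $V$, with each orbit in an affine open
subset. As $2$ is invertible, $M^c(V)$ is the direct sum of its isotypic
parts. Write $h_\psi(V)$ for the class of the part belonging to a
character $\psi$. When $G=\mu_2$ we write $h_+,h_-$.

\begin{lem}
{\bf(i)} $h_\psi$ is additive for $G$-invariant stratifications.

\noindent{\bf(ii)}
$h_\psi(V\times V')=\sum_{\psi'\psi''=\psi}h_{\psi'}(V)h_{\psi''}(V')$.

\noindent{\bf(iii)} If $G'\subseteq G$ is a subgroup on which $\psi$ is
trivial, then $h_\psi(V/G')=h_\psi(V)$.
\label{equiv}
\end{lem}

\begin{proof}
Parts (i), (ii) follow from the naturality of the localization triangle
and the K\"unneth formula. For (iii), stratify $V$ by stabilizers in $G'$.
The strata are $G$-invariant, so by (i) we may assume that
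$p:V\to V/G'$ is an \'etale Galois cover, whose group is a quotient of
$G'$. Then $p_*p^*$ is multiplication by a power of $2$, and $p^*p_*$ is
the sum of the deck transformations. So $p_*$ identifies $M^c(V/G')$ with
the $G'$-invariant summand of $M^c(V)$.
\end{proof}

To obtain integers from classes of motives we use the following device.

\begin{dfn}
Let $U$ be an object of an additive category, with a ring morphism
$\End(U)\to\bF_\ell$. For an object $M$, let $m_U(M)$ be the rank over
$\bF_\ell$ of the composition pairing
\[
\Hom(M,U)/\ell\times\Hom(U,M)/\ell\longrightarrow\bF_\ell.
\]
The pairing for $M\oplus M'$ is block diagonal, so
$m_U(M\oplus M')=m_U(M)+m_U(M')$. Thus if $m_U$ is always finite, it
defines a homomorphism from the Grothendieck group to $\Z$.
\label{mult}
\end{dfn}

\subsection{Motivic curve counts}
\label{s23}

A {\it stable pair} on a Calabi--Yau 3-fold $Y$ is a pure 1-dimensional
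sheaf $\cF$ with a section whose cokernel has finite support.

\begin{dfn}
We work in one of two settings.
\begin{itemize}
\item[(i)] {\it Local}: $B$ is an open subset of the Hilbert scheme of
$Y$ parametrizing smooth connected curves, and we consider sheaves which
are line bundles on these curves.
\item[(ii)] {\it Global}: $B=\Spec\C$, and we consider all pure sheaves
in an irreducible curve class, that is, an effective class which is not a
sum of two effective classes.
\end{itemize}
Let $M_n$ be the moduli scheme of such sheaves with $\chi(\cF)=n$, and
$P_n$ that of stable pairs with such a sheaf. Write $\pi$ for the maps to
$B$. Given orientations, put
\[
\Omega_n=\pi_*(MF_{M_n})\in\oM^{\hat\mu}_B,\qquad
Z(q)=\sum_n\pi_*(MF_{P_n})\,q^n\in\oM^{\hat\mu}_B((q)).
\]
The two expected formulae are:
\begin{itemize}
\item[(GV)] $(1-\bL^{1/2}q)(1-\bL^{-1/2}q)\od Z(q)$ is a Laurent
polynomial.
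\item[($\chi$)] $\Omega_n$ is independent of $n$.
\end{itemize}
Call $D\in\Z[x,z]$ a {\it denominator} of $Z$ if
$D(\bL,\bL^{-1/2}q)\od Z(q)$ is a Laurent polynomial. Say that $Z$ has
{\it poles of period\/} $\ell$ if $1-z^\ell$ divides $D(0,z)$ for every
denominator $D$. This contradicts (GV), which says that $(1-z)(1-xz)$ is
a denominator.
\label{counts}
\end{dfn}

\begin{lem}
Let $Z(q)=\bL^{a/2}q^b\od\sum_{k\ge0}u_k\od(\bL^{-1/2}q)^k$, with
$a,b\in\Z$. Suppose $\epsilon:\oM^{\hat\mu}_B\to\Z$ is additive, that
$\epsilon(\bL^ju_k)=0$ and $\epsilon(u_k)\in\{0,1\}$ for all $j,k\ge1$,
and that $\epsilon(u_k)=1$ for infinitely many $k\ge1$, all divisible by
$\ell$. Then $Z$ has poles of period $\ell$.
\label{poles}
\end{lem}

\begin{proof}
Let $D$ be a denominator. As $\bL^{1/2}$ is invertible,
$D(\bL,z)\sum_{k\ge1}u_kz^k$ is a polynomial. Applying $\epsilon$ to its
coefficients shows that $D(0,z)\sum_{k\ge1}\epsilon(u_k)z^k$ is a
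polynomial. The sum converges for $|z|<1$, and tends to infinity as $z$
tends radially to any $\ell^{\rm th}$ root of unity. So $D(0,z)$ vanishes
at all of these.
\end{proof}

\section{An integral realization of $\oM^{\hat\mu}_B$}
\label{s3}

Fix a morphism $\Spec F\to B$ over $\C$. For a $B$-scheme $T$ we
abbreviate $h(T\times_B\Spec F)$ to $h(T)$, and similarly for $h_\psi$.
Forgetting the $\hat\mu$-action, $[T]\mapsto h(T)$ defines a
$\Z[\bL^{\pm1}]$-linear map $h:\cM^{\hat\mu}_B\to\cK_F$. It is not
multiplicative for $\od$, since $h(\bL^{1/2})=-1$. So to show that it
kills $I_B$, it is not enough to test the generators \eqref{rel}.

\begin{thm}
The map $h$ vanishes on $I_B$, and so induces a $\Z[\bL^{\pm1}]$-linear
map $h:\oM^{\hat\mu}_B\to\cK_F$. For $\phi:X\to B$ and a principal\/
$\Z_2$-bundle $P\to X$ we have
\begin{equation}
h\bigl(\phi_*\Up(P)\bigr)=h(P)-h(X).
\label{hUp}
\end{equation}
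\label{thmA}
\end{thm}

\begin{proof}
We first rewrite \eqref{rel} using conics. Let
$\Gamma=\{t^2+u^2=1\}\subset\bA^2$, and for principal $\Z_2$-bundles
$P,Q\to X$ set
\[
\Gamma(P,Q)=(\Gamma\times P\times_XQ)/(\mu_2\times\mu_2),
\]
with the $\mu_2$-action induced by $(t,u)\mapsto(-t,-u)$. The subsets
$\{u=0\}$ and $\{t=0\}$ of $\Gamma(P,Q)$ are equivariantly isomorphic to
$P$ and $Q$. Their complement is the second term of \eqref{conv}. Hence
\begin{equation}
\bL\od\Up(P)\od\Up(Q)=(1-[P])\od(1-[Q])
=1+(\bL-1)[P\ot Q]_{\rm triv}-[\Gamma(P,Q)],
\label{conic}
\end{equation}
where the subscript indicates the trivial action. Let $P_0$ be the
trivial bundle. Applying \eqref{conic} also to the pair $(P_0,P\ot Q)$,
we find that \eqref{rel} equals
\begin{equation}
\bL^{-1}\bigl([\Gamma(P,Q)]-[\Gamma(P_0,P\ot Q)]\bigr).
\label{rel2}
\end{equation}

Next we compute $h_\pm(\Gamma(P,Q))$. Let $\mu_2^3$ act on $\Gamma$ by
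$t\mapsto-t$, by $u\mapsto-u$, and by $(t,u)\mapsto(-t,-u)$, and let
$\psi_1,\psi_2,\psi_3$ be the sign characters of the three factors. The
closure of $\Gamma$ is $\bP^1$, on whose motive automorphisms act
trivially. The two points at infinity are exchanged by each of the first
two factors, and fixed by the third. So $h_1(\Gamma)=\bL$ and
$h_{\psi_1\psi_2}(\Gamma)=-1$, and the other $h_\psi(\Gamma)$ vanish. By
Lemma \ref{equiv},
\begin{equation}
h_+\bigl(\Gamma(P,Q)\bigr)=\bL\,h(X)-h_-(P\ot Q),\qquad
h_-\bigl(\Gamma(P,Q)\bigr)=0.
\label{hconic}
\end{equation}
In particular the two schemes in \eqref{rel2} have the same $h_+$ and the
same $h_-$.

Now let $T$ be any $B$-scheme with a good $\mu_n$-action, where we may
take $n$ even. Let $A$ be a $B$-scheme on which $\mu_n$ acts through
$\mu_n/\mu_{n/2}=\mu_2$. The schemes
\[
T_1=T/\mu_{n/2},\qquad T_2=(J_n\times T)/(\mu_n\times\mu_{n/2})
\]
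have residual $\mu_2$-actions, and the two quotients in \eqref{conv} are
$(T_i\times_BA)/\mu_2$ for $i=1,2$. So Lemma \ref{equiv} gives
\[
h\bigl([T]\od[A]\bigr)=
\sum_{\pm}\bigl((\bL-1)h_\pm(T_1)-h_\pm(T_2)\bigr)\,h_\pm(A).
\]
The right hand side depends on $A$ only through $h_\pm(A)$. Therefore $h$
kills the convolution of $[T]$ with \eqref{rel2}. These elements span
$I_B$ over $\Z[\bL^{\pm1}]$, so $h(I_B)=0$.

Finally, \eqref{conic} and \eqref{hconic} for the pair $(P_0,P)$ give
\[
\bL\,h\bigl(\phi_*\Up(P)\bigr)=h(X)+(\bL-1)\bigl(h(X)+h_-(P)\bigr)
-\bL\,h(X)+h_-(P)=\bL\,h_-(P).
\]
As $h_-(P)=h(P)-h(X)$, this proves \eqref{hUp}.
\end{proof}

\section{Local invariants of Calabi--Yau 3-folds}
\label{s4}

Let $Y$ be a simply-connected smooth projective Calabi--Yau 3-fold, $H$ a
very ample line bundle on $Y$, and $A=H^{\ot\ell}$. Let
$B\subset\Gr(2,H^0(A))$ be the open set of pencils whose base locus is a
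smooth curve, and $\cC\to B$ the family of these curves. They are
connected by the Lefschetz theorem. Write $g$ for their genus.

\begin{thm}
The scheme $B$ is open in the Hilbert scheme of $Y$. In the local setting
of Definition {\rm\ref{counts},} for all choices of orientations on the
$P_n$ and $M_n,$ we have:
\begin{itemize}
\item[{\bf(a)}] $Z(q)$ has poles of period $\ell$, so {\rm(GV)} fails.
\item[{\bf(b)}] $\Omega_{1-g}\ne\Omega_{2-g}$, so $(\chi)$ fails.
\end{itemize}
\label{thmB}
\end{thm}

\subsection{Proof of Theorem \ref{thmB}}
\label{s41}

{\it Step 1: the moduli schemes.} Let $W\in B$, with base curve $C$. The
Koszul sequence $0\to A^{-1}\to W\ot\cO_Y\to I_C\ot A\to0$, Kodaira
vanishing and $H^1(\cO_Y)=0$ give $H^0(I_C\ot A)=W$ and
$H^1(I_C\ot A)=0$. So $C$ determines $W$, and
\[
H^0(N_{C/Y})=\Hom\bigl(W,H^0(A)/W\bigr)=T_WB.
\]
Thus the map from the smooth variety $B$ to the Hilbert scheme is
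injective, and bijective on tangent spaces, so it is an open immersion.

By Nakayama's lemma, a flat deformation of a line bundle on $C$, as a
sheaf on $Y$, is locally cyclic. Hence it is a line bundle on a flat
deformation of $C$. Writing $k=n+g-1$, it follows that
\[
M_n=\Pic^k(\cC/B),\qquad P_n=\Sym^k(\cC/B).
\]
These are smooth and projective over $B$, with connected fibres of
dimensions $g$ and $k$. By Theorem \ref{smooth} there are principal
$\Z_2$-bundles $Q_k\to P_n$ and $Q'_k\to M_n$ such that, with
$u_k=\pi_*\Up(Q_k)$ and $u'_k=\pi_*\Up(Q'_k)$,
\begin{equation}
\pi_*(MF_{P_n})=\bL^{-(\dim B+k)/2}\od u_k,\qquad
\Omega_n=\bL^{-(\dim B+g)/2}\od u'_k.
\label{local}
\end{equation}

\noindent{\it Step 2: the orientations.} We claim that $H^1(C,\Z_2)$ has
no nonzero class invariant under $\pi_1(B)$. Fix a smooth surface
$S\in|A|$, and take a Lefschetz pencil of sections of $A$ on $S$. Its
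smooth members are curves in $B$. As $S$ is simply-connected, the
vanishing cycles $\delta$ span $H_1(C,\Z_2)\cong H^1(C,\Z_2)$. By the
Picard--Lefschetz formula, an invariant class $x$ has
$\langle x,\delta\rangle\delta=0$ for all $\delta$. This forces
$\langle x,\delta\rangle=0$, whether or not $\delta=0$. So $x=0$.

The groups $H^1(\Pic^kC,\Z_2)$, and $H^1(\Sym^kC,\Z_2)$ for $k\ge1$, are
canonically $H^1(C,\Z_2)$. Hence $Q'_k$, and $Q_k$ for $k\ge1$, are
trivial on the fibres of $\pi$. By Stein factorization they are pulled
back from $B$.

Let $F$ be the compositum of all quadratic extensions of $\C(B)$, and
$C_F=\cC\times_B\Spec F$. Our bundles become trivial over $F$. So
\eqref{hUp} gives, independently of the orientations,
\begin{equation}
h(u_k)=h(\Sym^kC_F)\quad(k\ge1),\qquad h(u'_k)=h(\Pic^kC_F).
\label{generic}
\end{equation}

\noindent{\it Step 3: an integer invariant.} Apply Definition \ref{mult}
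to Chow motives over $F$, with $U$ the unit motive. For a Tate twist of a
smooth projective variety, the pairing is the intersection pairing on
Chow groups modulo $\ell$. This factors through \'etale cohomology, so it
has finite rank. We obtain a homomorphism $m:\cK_F\to\Z$.

Let $V$ be smooth, projective and geometrically connected. Then
$m(\bL^jh(V))=0$ for $j\ge1$, as there are no cycles of negative
dimension. Also $m(h(V))=1$ if $V$ has a closed point of degree prime to
$\ell$, and $m(h(V))=0$ otherwise. By Theorem \ref{thmA} we may define
$\epsilon=m\circ h:\oM^{\hat\mu}_B\to\Z$.
\smallskip

\noindent{\it Step 4: degrees of points.} The incidence variety in
$\Gr(2,H^0(A))\times Y$ is a Grassmann bundle over $Y$. So it is smooth,
and its Picard group is generated by $\Pic Y$ and the Pl\"ucker line
bundle. Hence every line bundle on the generic fibre of $\cC\to B$ comes
from $Y$, and has degree divisible by $\ell$, as $A=H^{\ot\ell}$. A
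divisor on $C_F$ is defined over an extension of $\C(B)$ of 2-power
degree. Pushing it forward, we see that
\begin{equation}
\text{every divisor on $C_F$ has degree divisible by $\ell$.}
\label{index}
\end{equation}

A closed point of degree $e$ on $\Sym^kC_F$ gives a divisor of degree
$ek$ on $C_F$. So if $\ell\nmid k$, all closed points of $\Sym^kC_F$ have
degree divisible by $\ell$, and $\epsilon(u_k)=0$ by \eqref{generic}. If
$k$ is a positive multiple of $\deg H|_C$, then $\Sym^kC_F$ has a
rational point, and $\epsilon(u_k)=1$. Part (a) now follows from
\eqref{local} and Lemma \ref{poles}.

For (b), $\Pic^0C_F$ has a rational point, so $\epsilon(u'_0)=1$. Suppose
$\Pic^1C_F$ had a closed point of degree $e$ prime to $\ell$. The sum of
its conjugates is a rational point of $\Pic^eC_F$. As $\ell\ge3$, we can
choose a multiple $k>2g-2$ of $e$ with $\ell\nmid k(k+1-g)$. The fibre of
$\Sym^kC_F\to\Pic^kC_F$ over a rational point is a Severi--Brauer variety
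of dimension $k-g$. It has a closed point of degree dividing $k+1-g$,
contradicting the previous paragraph. So $\epsilon(u'_1)=0$. Hence
$u'_0\ne u'_1$, and (b) follows from \eqref{local}.\qed

\section{Global invariants of $S\times E$}
\label{s5}

The invariant in \S\ref{s4} lives over a function field, and is lost on
pushing forward to a point. For absolute motives we use integral Hodge
structures instead.

\subsection{Background material on sheaves on K3 surfaces}
\label{s51}

Let $S$ be a projective K3 surface with transcendental lattice $T$. Let
$\beta\in\NS(S)$ be an irreducible class with $\beta^2=2g-2\ge0$. Then
$\beta$ is primitive. Define $d\ge1$ by $\beta\cdot\NS(S)=d\,\Z$. We
assume throughout that
\begin{equation}
\text{the only Hodge endomorphisms of $T_\Q$ are the rational scalars.}
\label{end}
\end{equation}

Let $\widetilde H=H^0\oplus H^2\oplus H^4$ be the Mukai lattice of $S$,
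with its weight 2 Hodge structure and its pairing
$\langle(r,c,s),(r',c',s')\rangle=c\cdot c'-rs'-r's$. For $n\ge1$ put
$v_n=(0,\beta,n)$. Let $M_n^S$ be the moduli scheme of pure sheaves on
$S$ of class $\beta$ with $\chi=n$. These sheaves are stable for every
polarization.

\begin{thm}[Mukai \cite{Mu}, O'Grady \cite{OG}, Yoshioka \cite{Yo}]
The scheme $M_n^S$ is smooth, projective and simply-connected, of
dimension $2g$. As a Hodge structure, $H^2(M^S_n,\Z)$ is isomorphic to
$v_n^\perp/\Z v_n$ if $g=1$, and to $v_n^\perp$ if $g\ge2$.
\label{mukai}
\end{thm}

\subsection{The main result}
\label{s52}

Let $E$ be an elliptic curve and $Y=S\times E$. We use the global setting
of Definition \ref{counts} for the class $(\beta,0)$, with the natural
orientations of Theorem \ref{smooth}.

\begin{thm}
In the situation above, the following hold in $\oM^{\hat\mu}_{\Spec\C}$.
\begin{itemize}
\item[{\bf(a)}] If $n,n'\ge1$ and $\Omega_n=\Omega_{n'},$ then
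$\gcd(n,d)$ and $\gcd(n',d)$ have the same odd part. So $(\chi)$ fails
unless $d$ is a power of $2$.
\item[{\bf(b)}] If $g=1,$ then $Z(q)$ has poles of period $\ell$ for each
odd prime $\ell$ dividing $d$. So {\rm(GV)} fails unless $d$ is a power
of $2$.
\item[{\bf(c)}] If $g=1,$ then
$(1-\bL^{d/2}q^d)(1-\bL^{-d/2}q^d)\od Z(q)$ is a polynomial.
\end{itemize}
\label{thmC}
\end{thm}

\begin{ex}
{\bf(i)} A very general polarized K3 surface $(S,\beta)$ of genus $g\ge2$
satisfies \eqref{end}, with $d=2g-2$. So $(\chi)$ fails whenever $g-1$ is
not a power of $2$. The first case is a complete intersection of a
quadric and a cubic in $\bP^4$.
\smallskip

\noindent{\bf(ii)} For $d\ge2$, a very general K3 surface with
$\NS(S)=\Z\beta\oplus\Z\beta'$, where $\beta^2=\beta'^2=0$ and
$\beta\cdot\beta'=d$, satisfies \eqref{end}. It has no classes of square
$-2$. So after a change of sign its effective classes are the nonzero
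$a\beta+a'\beta'$ with $a,a'\ge0$, and $\beta$ is irreducible with $g=1$.
Thus every odd prime occurs in Theorem \ref{thmC}(b), and no single
denominator serves for all these examples.
\end{ex}

\begin{rem}
The proof works unchanged for $S\times\bA^1$, the geometry of \cite{KKP},
after dividing by $\bL$. For Hodge polynomials, (GV) is true in these
examples, by Kawai and Yoshioka \cite{KY}.
\end{rem}

\subsection{Proof of Theorem \ref{thmC}}
\label{s53}

{\it Step 1: the moduli schemes.} A pure sheaf of class $(\beta,0)$ is
simple, and its support maps to one point of $E$. In a deformation of it
over an Artinian base, a local coordinate on $E$ acts as an endomorphism,
and hence as a function on the base. So $M_n=M_n^S\times E$ and
$P_n=P_n^S\times E$, where $P^S_n$ is the scheme of stable pairs on $S$.
By Theorem \ref{smooth},
\begin{equation}
\Omega_n=\bL^{-(2g+1)/2}\od[M_n^S\times E].
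\label{Omega}
\end{equation}

Suppose $g=1$. Then $|\beta|=\bP^1$ is a pencil of integral curves of
arithmetic genus one. We have $P^S_n=\emptyset$ for $n<0$, and
$P^S_0=\bP^1$. For $n\ge1$, Serre duality on the support gives
$H^1(\cF)=0$ for all $\cF\in M^S_n$. Any nonzero section of $\cF$ defines
a stable pair. So $P^S_n\to M^S_n$ is an \'etale locally trivial
$\bP^{n-1}$-bundle, and
\begin{equation}
Z(q)=\bL^{-1}\od\sum_{n\ge0}[P_n^S\times E]\od(\bL^{-1/2}q)^n.
\label{ZK3}
\end{equation}

\noindent{\it Step 2: integer invariants.} Fix $\ell$. For a Chow motive
$M$ over $\C$ with $\Z[\frac12]$ coefficients, let $L(M)$ be
$H^2(M,\Z_{(\ell)})$ modulo torsion. The Hodge structure $T_\Q$ is
simple. Let $V(M)$ be the $T_\Q$-isotypic summand of $L(M)_\Q$, and
define
\[
\Lambda(M)=\begin{cases}
L(M)\cap V(M), & g=1,\\
\text{the projection of $L(M)$ to $V(M)$}, & g\ge2.
\end{cases}
\]
In both cases $\Lambda$ is an additive functor to Hodge structures over
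$\Z_{(\ell)}$. For a smooth projective variety $X$ we write $\Lambda(X)$
for its value on the motive of $X$. It vanishes on the product of this
motive with $\bL^j$ for $j\ge1$, whose $H^2$ is zero or of type $(1,1)$.
If $b_1(X)=0$ then $\Lambda(X\times E)=\Lambda(X)$.

By Theorem \ref{mukai}, $\Lambda_n=\Lambda(M^S_n)$ is a lattice in
$T_\Q$. By \eqref{end} its endomorphism ring is $\Z_{(\ell)}$. So
Definition \ref{mult} and Theorem \ref{thmA} give additive maps
\[
\epsilon_n=m_{\Lambda_n}\circ\Lambda\circ h:
\oM^{\hat\mu}_{\Spec\C}\longrightarrow\Z.
\]
Morphisms between lattices in $T_\Q$ are scalars. Hence for such a
lattice $\Lambda'$, the number $m_{\Lambda_n}(\Lambda')$ is $1$ if
$\Lambda'$ is a scalar multiple of $\Lambda_n$, and is $0$ otherwise.
\smallskip

\noindent{\it Step 3: the lattices.} Let $g=1$. An element $t\in T_\Q$ is
integral in $v_n^\perp/\Z v_n$ if and only if
$(0,t+\lambda\beta,\lambda n)\in\widetilde H$ for some $\lambda\in\Q$.
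Let $T_n$ be the group of such $t$. As $\beta$ is primitive,
$t\mapsto\lambda$ is a well-defined map $T_n\to\Q/\Z$, with kernel $T$.
As $H^2(S,\Z)$ is unimodular, there exists $t\in T_\Q$ with
$t+\lambda\beta$ integral exactly when $\lambda\beta$ pairs integrally
with $\NS(S)$, that is, when $\lambda d\in\Z$. So
\[
T\subseteq T_n\subseteq T_d,\qquad T_d/T\cong\Z/d,\qquad
|T_n/T|=\gcd(n,d),
\]
and $\Lambda_n=T_n\ot\Z_{(\ell)}$.

Let $g\ge2$. We have $v_n^\perp=\{(r,c,s):c\cdot\beta=rn\}$. Its
projection to $T_\Q$ is the image of $\{c:n\mid c\cdot\beta\}$ in
$H^2(S,\Z)/\NS(S)=T^*$. The map $c\mapsto c\cdot\beta$ induces a
surjection $T^*\to\Z/d$, and this image is the kernel of the composition
$T^*\to\Z/d\to\Z/\gcd(n,d)$. Tensoring with $\Z_{(\ell)}$ gives
$\Lambda_n$.

In either case, one of $\Lambda_n,\Lambda_{n'}$ contains the other with
cyclic quotient. The quotient is zero exactly when $\gcd(n,d)$ and
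$\gcd(n',d)$ have the same $\ell$-part. Since $\operatorname{rank}T\ge2$,
a proper sublattice with cyclic quotient is not a scalar multiple. Thus
\begin{equation}
m_{\Lambda_n}(\Lambda_{n'})=\begin{cases}
1, & \text{$\gcd(n,d)$, $\gcd(n',d)$ have the same $\ell$-part,}\\
0, & \text{otherwise.}
\end{cases}
\label{lattices}
\end{equation}

\noindent{\it Step 4: parts {\rm(a)} and {\rm(b)}.} If
$\Omega_n=\Omega_{n'}$, then $[M^S_n\times E]=[M^S_{n'}\times E]$ by
\eqref{Omega}. Applying $\epsilon_n$ gives
$m_{\Lambda_n}(\Lambda_{n'})=1$. This holds for every odd $\ell$, so
\eqref{lattices} proves (a).

Let $g=1$ and $\ell\mid d$. For $n\ge1$, the Leray spectral sequence
shows that $b_1(P_n^S)=0$, and that $H^2(M^S_n,\Z)\to H^2(P^S_n,\Z)$ is
injective with cokernel contained in $H^2(\bP^{n-1},\Z)$. The cokernel is
therefore torsion-free and of type $(1,1)$, so
$\Lambda(P^S_n\times E)=\Lambda_n$. By \eqref{lattices},
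$\epsilon_d([P^S_n\times E])$ is $1$ if the $\ell$-part of $d$ divides
$n$, and $0$ otherwise. Part (b) follows from \eqref{ZK3} and Lemma
\ref{poles} with $\epsilon=\epsilon_d$.
\smallskip

\noindent{\it Step 5: part {\rm(c)}.} There is a line bundle on $S$ of
degree $d$ on the curves in $|\beta|$. On each of these curves it has a
section vanishing only at smooth points. Indeed for $d\ge2$ it is
globally generated, and for $d=1$ the zero of its section is a Cartier
divisor of length one. So we may stratify $|\beta|$ so that over each
stratum there is a relative effective Cartier divisor $\Delta$ of degree
$d$, contained in the smooth locus of the fibres, with
$\cO(\Delta)|_\Delta$ trivial.

Work over one stratum. For $\cF\in M^S_n$ with $n\ge1$ there is an exact
sequence
\[
0\longrightarrow H^0(\cF)\longrightarrow H^0(\cF(\Delta))\longrightarrow
H^0(\cF(\Delta)|_\Delta)\longrightarrow0.
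\]
It gives a closed embedding $P^S_n\hookrightarrow P^S_{n+d}$. Let $N_n$
be the $\bP^{d-1}$-bundle over $M_n^S$ of lines
$\xi\subseteq H^0(\cF(\Delta)|_\Delta)$. The complement of $P_n^S$ in
$P^S_{n+d}$ is a torsor over $N_n$ under the rank $n$ vector bundle with
fibres $\Hom(\xi,H^0(\cF))$. This bundle is defined on $N_n$ because
scalar automorphisms of $\cF$ act trivially on its fibres. Such a torsor
is Zariski locally trivial. Also, twisting by $\cO(\Delta)$ gives
$N_n\cong N_{n+d}$.

Summing over the strata, we get
$[P^S_{n+d}]-[P^S_n]=\bL^n[N_n]$ for $n\ge1$, with $[N_n]$ of period $d$
in $n$. Hence $(1-z^d)(1-\bL^dz^d)\sum_n[P^S_n]z^n$ is a polynomial.
Setting $z=\bL^{-1/2}q$ and using \eqref{ZK3} proves (c).\qed

\end{document}
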